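\documentclass{JHEP3}
\usepackage{amsmath}

\title{Parity ordering and the infrared scale problem of holographic nucleons to all orders in the mass coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\abstract{We study the nucleon spectrum of the hard-wall model of holographic QCD without expanding in the mass (Yukawa) coupling, for any dimension $\Delta>3/2$ of the baryon operator. We first prove that for $\Delta\le5/2$ every excited parity doublet has its odd member lower, at every coupling. For $\Delta>5/2$ the observed ordering holds below an explicit coupling, and in the chiral limit it is reversed at strong coupling. It is also reversed in every soft-wall version whose Yukawa profile is increasing and unbounded with non-negative Laplacian. We then turn the infrared (IR) scale problem into an inequality. With one cutoff for mesons and nucleons, the Roper mass in the chiral limit exceeds $\min(2.162\,m_\rho,\,1.786\,M_N)$, or $1675$ MeV, whatever the coupling and the anomalous dimension. Every fit to the $\rho$, $N$, $N(1440)$ and $N(1535)$ masses therefore has an error above $7.5\,\%$. We give parameters for which all four errors are below $11.5\,\%$ and the parities are in the observed order. The largest error of the earlier common-cutoff fit is $27\,\%$.}

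\keywords{AdS/QCD, hadrons}

\begin{document}

\section{Introduction}

The AdS/CFT correspondence~\cite{Maldacena,GKP,Witten} suggests that hadrons can be described as normal modes of fields in a five-dimensional (5D) curved space. In the bottom-up approach, these fields are chosen to match the lowest operators of QCD. Confinement is imposed either by ending the space at $z=z_m$, as in the \textit{hard-wall model}~\cite{EKSS,DP}, or by a smooth background, as in the \textit{soft-wall model}~\cite{KKSS}. Both describe the light mesons reasonably well.

Hong, Inami and Yee~\cite{HIY} added nucleons to the hard-wall model as two bulk spinors coupled to the chiral condensate. They found numerically that the Roper resonance $N(1440)$ lies below its odd-parity partner $N(1535)$, as observed. With the cutoff of the meson sector, however, the two states came out at $2.14$ and $2.24$ GeV. This is the IR scale problem, and they suggested an anomalous dimension of the baryon operator as a possible cure. Kim, Kim and Yakhshiev~\cite{KKY} stressed that meson-nucleon couplings require a common cutoff. They brought the mode equations into Schr\"odinger form and solved them to first order in the mass coupling $g$, which they restricted to lie below a critical value. At this order they obtained the parity ordering analytically. Their best common-cutoff fit has $\Delta=2$ and a Roper mass of $1826$ MeV.

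The later studies known to us rely on numerical fits and change the setting. Refs.~\cite{ZhangHW,WangMa} use a separate cutoff for the baryons, and ref.~\cite{CB} fits the scale of a hard-wall model with anomalous dimensions to the baryons themselves. Ref.~\cite{HeHarada} varies the IR boundary condition and finds that the parity ordering depends on it. Refs.~\cite{ZhangSW,FLW} use soft walls. These works leave open whether the ordering survives beyond first order, and whether some anomalous dimension and coupling would solve the IR scale problem in the original model.

In the present work we answer both questions. The ordering is governed by eqs.~(\ref{resA}), (\ref{resB}), (\ref{resC}) and (\ref{resD}). The IR scale problem is governed by the inequality~(\ref{main}), which holds for every $\Delta$ and $g$ and whose constant is within $8\,\%$ of the best possible one. Our tools are the Pr\"ufer angle and the comparison arguments of Sturm and Picone~\cite{Weidmann}. The Schr\"odinger form is that of ref.~\cite{KKY}. The soft-wall result is a counterpart, for a Dirac equation with a Lorentz-scalar potential, of the Schr\"odinger level-ordering theorem of Baumgartner, Grosse and Martin~\cite{BGM,GM}. It needs a different proof, since Dirac eigenvalues are not monotone in a scalar potential~\cite{Hall}.

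Section 2 recalls the model. In section 3 we count its levels and derive bounds valid at any coupling. Section 4 treats the parity ordering, and section 5 the relation between the $\rho$, nucleon and Roper masses. Section 6 gives the explicit fit and compares it with earlier work. We summarize in section 7.

\section{Hard-wall model with a common infrared cutoff}

The geometry is $ds^2=z^{-2}(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2)$ with $0<z\le z_m$. The meson sector~\cite{EKSS,DP} contains $\mathrm{SU(2)}_L\times\mathrm{SU(2)}_R$ gauge fields and a bi-fundamental scalar with background $X_0=\frac12(m_qz+\sigma z^3)$. Writing $j_{\nu,n}$ for the $n$th positive zero of $J_\nu$, the vector meson masses are $j_{0,n}/z_m$. In particular,
\begin{equation}
m_\rho=j_{0,1}/z_m,\qquad j_{0,1}=2.40483\ldots
\end{equation}

The baryon sector~\cite{HIY} contains two Dirac fields $N_{1,2}$ of 5D masses $\pm m_5$, with the interaction $-g\bar N_1XN_2+\mathrm{h.c.}$ The baryon operator has dimension $\Delta=2+m_5$. We allow any value above the unitarity bound, so that
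\begin{equation}
\nu\equiv m_5+\tfrac12=\Delta-\tfrac32>0 .
\end{equation}
The canonical value is $\nu=3$. For a state of mass $p$ and parity $P$, put $f_{1L}=z^2u$ and $f_{1R}=z^2v$. The mode equations of refs.~\cite{HIY,KKY} become
\begin{equation}
u'=Wu-(p+P\phi)\,v,\qquad v'=-Wv+(p-P\phi)\,u,\qquad W=\frac{m_5}{z},
\label{dirac}
\end{equation}
with the Yukawa profile
\begin{equation}
\phi=\frac{gX_0}{z}=a+sz^2,\qquad a=\frac{gm_q}{2},\qquad s=\frac{g\sigma}{2}.
\label{profile}
\end{equation}
The UV condition selects the solution
\begin{equation}
u=z^{m_5}\left[1+O(z^2)\right],\qquad v=\frac{p-P\phi(0)}{2\nu}\,z^{m_5+1}+O(z^{m_5+2}),
\label{uv}
\end{equation}
and the IR condition is $v(z_m)=0$.

Reversing the sign of $g$ only exchanges the labels $P=\pm$. We therefore take $a\ge0$ and $s>0$, and show below that the lightest state then has $P=+$. Unless we refer to eq.~(\ref{profile}), $\phi$ may be any twice continuously differentiable function with
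\begin{equation}
\phi(0)\ge0,\qquad \phi'(z)>0\quad\text{for } z>0 .
\label{class}
\end{equation}

\section{Energy eigenvalues and level counting for nucleons}

Write $u=R\cos\theta_P$ and $v=R\sin\theta_P$, with $\theta_P(0)=0$. Then
\begin{equation}
\theta_P'=F_P(z,\theta_P),\qquad F_P(z,\theta)=p-P\phi\cos2\theta-W\sin2\theta .
\label{prufer}
\end{equation}
This equation is regular for $z>0$ at any coupling. From $(u\,\partial_pv-v\,\partial_pu)'=R^2$ we see that $\theta_P$ increases strictly with $p$, and eq.~(\ref{prufer}) shows that $\theta_P(z_m)\to\infty$ as $p\to\infty$. At $p=0$ we have $(uv)'=-P\phi R^2$, so $-\pi/2<\theta_+<0<\theta_-<\pi/2$. There is thus no massless state, and the complete spectrum is given by
\begin{equation}
\theta_+(z_m;M_n^+)=n\pi\quad(n\ge0),\qquad \theta_-(z_m;M_n^-)=n\pi\quad(n\ge1).
\label{levels}
\end{equation}
The unpaired level $M_0^+$ is the chiral zero mode lifted by the condensate. Following ref.~\cite{HIY}, we identify $M_0^+$, $M_1^+$ and $M_1^-$ with $N(939)$, $N(1440)$ and $N(1535)$.

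Let $z_*$ be the first point at which $\phi\ge p$, with $z_*=\infty$ if there is none. At a zero of $v$ one has $\theta_P'=p-P\phi$. Hence $\theta_-$ crosses multiples of $\pi$ only upwards. The angle $\theta_+$ crosses them only upwards for $z<z_*$ and only downwards for $z>z_*$. For $n\ge1$ this gives two counting rules.
\begin{itemize}
\item[(i)] $M_n^-<p$ if and only if $v_-$ has at least $n$ zeros in $(0,z_m)$. The same holds for $P=+$ when $p>\phi(z_m)$.
\item[(ii)] At $p=M_n^+$ one has $p>\phi(0)$, and $v_+$ has at least $n$ zeros in $(0,\min(z_m,z_*)]$.
\end{itemize}

We next consider the ground state. Let $0<p\le M_0^+$, so that $\theta_+(z_m)\le0$. By the crossing rule, $z_*\le z_m$ and $\theta_+(z_0)\le0$ for every $z_0\ge z_m$ up to which $\phi$ is defined. Odd multiples of $\pi/2$ are crossed only upwards, so $|\theta_+|<\pi/2$ on $(0,z_0]$. Thus $\tau=v_+/u_+$ is finite there, $\tau(z_0)\le0$, and
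\begin{equation}
\tau'=p-\phi+(p+\phi)\tau^2-2W\tau .
\label{riccati}
\end{equation}
For any $f$ equal to $z^{m_5}$ times a smooth function, eq.~(\ref{riccati}) gives
\begin{equation}
\int_0^{z_0}\!dz\left[\frac{(f'-Wf)^2}{p+\phi}+(\phi-p)f^2\right]
=\int_0^{z_0}\!dz\,\frac{[f'-Wf+(p+\phi)\tau f]^2}{p+\phi}-\tau f^2\Big|_{z_0}\ge0 .
\label{picone}
\end{equation}
The left-hand side is the quadratic form familiar from min-max principles for Dirac operators~\cite{DES}. Taking $f=z^{m_5}$, $z_0=z_m$ and the profile~(\ref{profile}), we get
\begin{equation}
M_0^+\le a+\frac{\nu}{\nu+1}\,sz_m^2 .
\label{ground}
\end{equation}

The level $M_0^+$ also lies below all odd states. At $p=M_0^+$ the crossing rule gives $\tau\ge0$ on $(0,z_m]$. The function $\xi=-u_-/v_-$ obeys
\begin{equation}
\xi'=p-\phi+(p+\phi)\xi^2+2W\xi ,
\end{equation}
starts as $-2\nu/[(p+\phi(0))z]$, and tends to $+\infty$ at the first zero of $v_-$. For $m_5\le0$, $\tau$ is a supersolution of this equation, with excess $-4W\tau\ge0$. For $m_5>0$, $\tau-2W/(p+\phi)$ is a supersolution, with excess $-2[W/(p+\phi)]'>0$. In both cases the supersolution starts above $\xi$ and stays finite. So $v_-$ has no zero in $(0,z_m]$, and $M_0^+<M_1^-$.

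For the excited states we put $y_P=v_P/\sqrt{p-P\phi}$, as in ref.~\cite{KKY}. Eliminating $u$ gives $y_P''+(p^2-U_P)y_P=0$ with
\begin{equation}
U_P=\frac{\nu^2-\frac14}{z^2}+\phi^2+P\,\frac{\phi''-2W\phi'}{2(p-P\phi)}+\frac{3\phi'^2}{4(p-P\phi)^2}.
\label{U}
\end{equation}
The singularity of $U_+$ at $z_*$ is the origin of the critical coupling of ref.~\cite{KKY}. By rule (ii) we need $U_+$ only for $z<z_*$, so no restriction on $g$ arises.

We shall use Sturm's comparison repeatedly. If $y''+qy=0$ and $Y''+QY=0$ with $Q>q$, then $Y$ vanishes strictly between consecutive zeros of $y$. This follows by integrating $(y'Y-yY')'=(Q-q)yY$. We may count $z=0$ as a zero, because all our functions start with a power of $z$ larger than $1/2$ and the boundary term vanishes. The boundary term also vanishes when $v_+$ has a zero exactly at $z_*$, because then $y_+\propto(z_*-z)^{3/2}$.

For the profile~(\ref{profile}) we have $\phi''-2W\phi'=-4(\nu-1)s$. Let $\nu\ge1$. Then $U_->(\nu^2-\frac14)/z^2$. With $\eta=sz/(p-\phi)$, the last two terms of $U_+$ are
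\begin{equation}
3\eta^2-\frac{2(\nu-1)\eta}{z}\ge-\frac{(\nu-1)^2}{3z^2}.
\end{equation}
We compare $y_-$ with $\sqrt z\,J_\nu(pz)$, and $y_+$ with $\sqrt z\,J_{\nu_*}(pz)$, and use the counting rules. The result, for all $g$ and $m_q$ and for $\nu\ge1$, $n\ge1$, is
\begin{equation}
M_n^->\frac{j_{\nu,n}}{z_m},\qquad M_n^+>\frac{j_{\nu_*,n}}{z_m},\qquad \nu_*^2=\nu^2-\frac{(\nu-1)^2}{3}.
\label{bessel}
\end{equation}
The first bound is optimal, since it is approached as $g\to0$.

\section{Ordering of the parity partners}

The two potentials in eq.~(\ref{U}) differ by
\begin{equation}
U_+-U_-=\frac{p\,(\phi''-2W\phi')}{p^2-\phi^2}+\frac{3p\,\phi\,\phi'^2}{(p^2-\phi^2)^2}.
\label{diff}
\end{equation}
Suppose that $z\phi''\ge2m_5\phi'$, and take $p=M_n^+$ with $n\ge1$. Then $U_+>U_-$ for $0<z<\min(z_m,z_*)$. By rule (ii) and Sturm's comparison, $v_-$ has at least $n$ zeros in $(0,z_m)$. Rule (i) now gives
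\begin{equation}
z\phi''\ge2m_5\phi'\quad\Longrightarrow\quad M_n^-<M_n^+\quad\text{for all } n\ge1 .
\label{resA}
\end{equation}
For the profile~(\ref{profile}) the hypothesis reads $m_5\le1/2$. Hence for $\Delta\le5/2$ every doublet is inverted, at every coupling and quark mass.

For the same profile with $\nu>1$, eq.~(\ref{diff}) and $sz^2\le\phi$ give
\begin{equation}
U_+-U_-\le\frac{4ps\,[(\nu+2)\phi^2-(\nu-1)p^2]}{(p^2-\phi^2)^2}.
\end{equation}
Take $p=M_n^-$ and suppose that $(\nu-1)p^2\ge(\nu+2)\phi(z_m)^2$. Then $p>\phi(z_m)$, and $U_+<U_-$ on $(0,z_m)$. So $v_+$ has at least $n$ zeros in $(0,z_m)$, and $M_n^+<p$ by rule (i). With the bound~(\ref{bessel}) the condition becomes explicit:
\begin{equation}
\frac g2\,(m_q+\sigma z_m^2)\,z_m\le j_{\nu,n}\sqrt{\frac{\nu-1}{\nu+2}}\quad\Longrightarrow\quad M_n^+<M_n^- .
\label{resB}
\end{equation}
If this condition holds for $n=1$, it holds for all $n$.

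At strong coupling the profile itself confines the modes, so we now remove the wall. Let $m_5>0$, and let $\phi$ obey eq.~(\ref{class}) on the half-line, together with
\begin{equation}
(z^2\phi')'\ge0,\qquad \phi\to\infty\quad\text{as } z\to\infty .
\label{soft}
\end{equation}
At large $z$ we have $F_P=-P\phi\cos2\theta+O(1)$, so $\theta_P$ converges to a zero of $\cos2\theta$. These zeros are alternately attracting and repelling. Since $(\ln R)'=W\cos2\theta_P-P\phi\sin2\theta_P$, the solution is normalizable exactly when the limit is repelling, that is, equal to $P\pi/4$ modulo $\pi$.

The limit is non-decreasing and unbounded in $p$, and equals $-P\pi/4$ at $p=0$. The sets of $p$ for which it lies above or below a given repelling value are both open, so each repelling value above $-P\pi/4$ is attained. It is attained only once, because two angles near a repelling value move apart. The masses are therefore labelled by
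\begin{equation}
\theta_+(\infty;M_n^+)=n\pi+\tfrac\pi4\quad(n\ge0),\qquad\theta_-(\infty;M_n^-)=n\pi-\tfrac\pi4\quad(n\ge1).
\end{equation}
The supersolution used in section 3 again keeps $\theta_-$ below $\pi$ at $p=M_0^+$, so $M_0^+\le M_1^-$.

Fix $p=M_n^+$ with $n\ge1$. Let $(u,v)$ be the even-parity mode and $\theta=\theta_+$ its angle, and define
\begin{equation}
\alpha=\frac{z^2\phi'}{m_5},\qquad b=\phi+\alpha W .
\end{equation}
Then $\alpha'\ge0$ and $b'=\alpha'W$. We compare the two parities in four steps.

First, $\theta'>0$ everywhere. This holds near the origin, where $\theta'\to(p-\phi(0))/2\nu>0$. Suppose that $\theta'$ first vanishes at $z_1$, and let $\theta_1=\theta(z_1)$. Then $\theta''(z_1)\le0$, which means that
\begin{equation}
\partial_zF_+(z,\theta_1)=\frac{m_5}{z^2}\,(\sin2\theta_1-\alpha\cos2\theta_1)
\label{dF}
\end{equation}
is non-positive at $z_1$. If $\cos2\theta_1\le0$, the equation $F_+=0$ would force $\sin2\theta_1>0$ and make this expression positive. Hence $|\theta_1-k\pi|<\pi/4$ for some integer $k$. As $\alpha$ is non-decreasing, the expression~(\ref{dF}) stays non-positive. So $F_+(z,\theta_1)\le0$, and $\theta\le\theta_1$, for $z\ge z_1$. Since also $F_+(z,k\pi-\pi/4)=p+W>0$, the angle is trapped in $(k\pi-\pi/4,\theta_1]$. This contradicts $\theta(\infty)=n\pi+\pi/4$.

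Second, the linear map
\begin{equation}
\hat u=(p-b)\,u+p\alpha\,v,\qquad \hat v=-p\alpha\,u+(p+b)\,v
\label{map}
\end{equation}
has positive determinant $p^2(1+\alpha^2)-b^2$. To see this, write $(\phi,W)=r(\cos\chi,\sin\chi)$ with $0<\chi<\pi/2$. The function $2\theta-\chi$ runs from $-\pi/2$ to a positive limit, so it vanishes at some $z_2$. There $\theta'=p-r$, and the first step gives $r(z_2)<p$. For fixed $z$, the function $\zeta\mapsto\phi(\zeta)+\alpha(z)W(\zeta)$ has derivative $m_5[\alpha(\zeta)-\alpha(z)]/\zeta^2$, so it is smallest at $\zeta=z$. Therefore
\begin{equation}
0\le b(z)\le\phi(z_2)+\alpha(z)W(z_2)<p\sqrt{1+\alpha(z)^2}.
\end{equation}

Third, the map~(\ref{map}) gives a subsolution of the odd-parity problem. Direct substitution into eq.~(\ref{dirac}) yields
\begin{align}
\hat u'&=W\hat u-(p-\phi)\hat v+\alpha'(pv-Wu),\nonumber\\
\hat v'&=-W\hat v+(p+\phi)\hat u+\alpha'(Wv-pu).
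\end{align}
For constant $\alpha$, that is, for a scalar Coulomb potential, the map exchanges the two parities exactly, in the manner of the Johnson--Lippmann operator~\cite{JL}. In general the angle $\hat\theta$ of $(\hat u,\hat v)$, with $\hat\theta(0)=0$, satisfies
\begin{equation}
\hat\theta'=F_-(z,\hat\theta)-p\,\alpha'\,\theta'\,\frac{u^2+v^2}{\hat u^2+\hat v^2}.
\end{equation}
Thus $\delta=\theta_--\hat\theta$ obeys $\delta'=c\,\delta+e$. Here $c$ is the difference quotient of $F_-$ between the two angles, and $e\ge0$ does not vanish identically. Near the origin both angles are $O(z)$ and $c=-2m_5/z+O(1)$. Integrating from $z=0$, we find $\delta\ge0$, and $\delta>0$ at large $z$.

Fourth, we take the limit $z\to\infty$. For $z>\zeta$ we have $\phi(z)-\phi(\zeta)\le m_5\alpha(z)/\zeta$. Since $\zeta$ is arbitrary, this implies $\alpha\to\infty$ and $b/\alpha\to0$. The ratio $\kappa=(u-v)/(u+v)$ tends to zero, and so
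\begin{equation}
\frac{\hat u+\hat v}{\hat u-\hat v}=\frac{p-(b+p\alpha)\kappa}{p\kappa+p\alpha-b}\to0 .
\end{equation}
Hence $\hat\theta\to-\pi/4$ modulo $\pi$. The map~(\ref{map}) has positive trace and determinant, so it never reverses a vector and $|\hat\theta-\theta|<\pi$. It follows that $\theta_-(\infty)\ge\hat\theta(\infty)\ge n\pi-\pi/4$. If $\theta_-(\infty)$ were equal to $n\pi-\pi/4$, then $\delta\to0$ while $c\simeq2\phi>0$, which is impossible for $\delta>0$. Thus $p>M_n^-$, and we have shown that
\begin{equation}
\text{on the half-line, under eq.~(\ref{soft}),}\qquad M_n^-<M_n^+\quad\text{for all } n\ge1 .
\label{resC}
\end{equation}

We return to the hard wall with $m_q=0$ and $m_5>0$. Rescaling $z$ turns the profile into $\phi=z^2$ and moves the wall to $L=s^{1/3}z_m$. Choose $p$ between the half-line masses $M_n^-$ and $M_n^+$. Then $\theta_-(\infty)\ge n\pi+\pi/4$ and $\theta_+(\infty)\le n\pi-\pi/4$, so $\theta_-(L)>n\pi>\theta_+(L)$ for large $L$. By eq.~(\ref{levels}), for each $n\ge1$,
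\begin{equation}
M_n^-<M_n^+\qquad\text{for all sufficiently large } g\sigma z_m^3 .
\label{resD}
\end{equation}
For $\Delta>5/2$, eqs.~(\ref{resB}) and (\ref{resD}) show that the two members of each doublet cross at some finite coupling.

\section{Meson-nucleon mass inequality}

In this section $m_q=0$, while $\nu>0$ and $s>0$ are arbitrary. We bound the Roper mass from below in terms of $s$, and then bound $s$ from below in terms of the nucleon mass.

Let $p=M_1^+$, $z_*=\sqrt{p/s}$, $x=z/z_*$ and $t=x^2$. The equation for $y_+$ becomes
\begin{equation}
{\cal D}y_+=\frac{p^3}{s}\,(1-t^2)\,y_+,\qquad
{\cal D}=-\partial_x^2+\frac{\nu^2-\frac14}{x^2}-\frac{2(\nu-1)}{1-t}+\frac{3t}{(1-t)^2}.
\end{equation}
By rule (ii), $y_+$ has a zero in $0<x\le1$. Consider the function
\begin{equation}
Y=x^{\nu+1/2}(1-t)^{3/2}e^{-\beta t},\qquad\beta=\frac{\nu+2}{3},
\end{equation}
which is positive on $(0,1)$. Differentiation gives ${\cal D}Y=4\beta(\nu+4-\beta t)Y$. Moreover,
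\begin{equation}
\nu+4-\beta t\ge(\nu+4)\left(1-\tfrac t3\right)>0.97\,(\nu+4)(1-t^2),
\end{equation}
because $0.03-t/3+0.97\,t^2$ has no real root. If $p^3/s\le3.88\,\beta(\nu+4)$, Sturm's comparison would give $Y$ a zero in $(0,1)$. Therefore
\begin{equation}
(M_1^+)^3>1.29\,(\nu+2)(\nu+4)\,s .
\label{roper}
\end{equation}

Now define $z_0\ge z_m$ by
\begin{equation}
z_0^{-1}=\min\left(z_m^{-1},\,M_0^+/2.91\right),
\end{equation}
and use units in which $z_0=1$. The number $2.91$ is close to the physical value of $M_Nz_m$. Equation~(\ref{picone}) then applies with $p=2.91$. We put $t=z^2$ and $f=z^{m_5}h(t)$, and write $\langle\,\cdot\,\rangle$ for the average over $[0,1]$ with weight $\nu t^{\nu-1}$. This gives
\begin{equation}
s\,\langle th^2\rangle\ge p\,\langle h^2\rangle-4\left\langle\frac{t\,(\partial_th)^2}{p+st}\right\rangle .
\label{trial}
\end{equation}
The choice $h=1$ shows that $s\ge p(\nu+1)/\nu$. Next we take $h=1+2w^2$ with $w=1-t$, and use
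\begin{equation}
\langle w^k\rangle=\frac{k!}{(\nu+1)\cdots(\nu+k)},\qquad\langle tw^k\rangle=\frac{\nu}{\nu+k+1}\,\langle w^k\rangle .
\end{equation}
The function $t/(p+st)$ is concave. Jensen's inequality with the weight $w^2$, followed by the bound on $s$ just obtained, gives
\begin{equation}
4\left\langle\frac{t\,(\partial_th)^2}{p+st}\right\rangle\le\frac{64\,\langle tw^2\rangle}{p+s\nu/(\nu+3)}\le\frac{64\,\nu}{p\,(\nu+1)(\nu+2)^2}.
\end{equation}
Since $64/p^2<7.56$, eq.~(\ref{trial}) implies
\begin{equation}
(\nu+2)(\nu+4)\,s\,\langle th^2\rangle\ge p\left[38+\frac{K(\nu)}{\nu+1}\right],\qquad
\langle th^2\rangle=\frac{81}{80}-\frac{G(\nu)}{80\,(\nu+1)\cdots(\nu+5)},
\end{equation}
where
\begin{align}
K(\nu)&=\nu^3+7\nu^2-16\nu+2+\frac{96}{\nu+3}-7.56\left(\nu+2-\frac{4}{\nu+2}\right),\nonumber\\
G(\nu)&=\nu^5+95\nu^4+565\nu^3+145\nu^2-7886\nu+9720 .
\end{align}
Both functions are convex for $\nu>0$. One finds $K(1.6)>0.46$, $-0.36<K'(1.6)<0$ and $K'(2)>0$. The minimum of $K$ thus lies in $[1.6,2]$ and exceeds $0.46-0.4\times0.36>0$. In the same way, $G(1.75)>299$, $-105<G'(1.75)<0$ and $G'(2)>0$ show that $G>0$. Hence
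\begin{equation}
(\nu+2)(\nu+4)\,s>\frac{80}{81}\times38\times2.91>109.2 .
\end{equation}
The dependence on $\nu$ now cancels in eq.~(\ref{roper}), which gives $(M_1^+)^3>140.8>5.2^3$. Restoring units, we arrive at
\begin{equation}
M_1^+>5.2\,\min\left(\frac1{z_m},\frac{M_0^+}{2.91}\right)>\min\left(2.162\,m_\rho,\;1.786\,M_0^+\right)
\label{main}
\end{equation}
for every $\Delta>3/2$, every $g\sigma>0$ and every $z_m$.

\section{Results and discussions}

We use the reference masses $775$, $939$, $1440$ and $1535$ MeV for the $\rho$, $N$, $N(1440)$ and $N(1535)$. With the first two as input, eq.~(\ref{main}) gives
\begin{equation}
M_1^+>1675~\mathrm{MeV}.
\end{equation}
More generally, let $\epsilon$ be the largest relative error of a fit in the chiral limit. Then $1440(1+\epsilon)>1675(1-\epsilon)$, so $\epsilon>7.5\,\%$. An anomalous dimension therefore cannot remove the IR scale problem.

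For the canonical dimension the bounds are stronger, and they hold for any $m_q$. Equation~(\ref{bessel}) gives $M_1^->2.65\,m_\rho>2.05$ GeV. Since $j_{\nu,1}$ is concave in $\nu$ for $\nu\ge0$~\cite{Elbert}, interpolation between $j_{5/2,1}=5.763$ and $j_{3,1}=6.380$ gives $M_1^+>2.53\,m_\rho>1.96$ GeV. The values $2.24$ and $2.14$ GeV of ref.~\cite{HIY} agree with these bounds.

We now show that eq.~(\ref{main}) is not far from optimal. Take $m_q=0$, $\Delta=7/2$ and $g\sigma z_m^3=9.6$, so that $\nu=2$ and $s=4.8$ in units $z_m=1$. The solution~(\ref{uv}) is the series $u=z^{m_5}\sum_ku_kz^{2k}$, $v=\frac12z^{m_5+1}\sum_kv_kz^{2k}$, with $u_0=1$, $u_{-1}=v_{-1}=0$ and
\begin{equation}
(k+2)\,v_k=p\,u_k-Ps\,u_{k-1},\qquad4(k+1)\,u_{k+1}=-p\,v_k-Ps\,v_{k-1}.
\label{rec}
\end{equation}
The sum $S=\sum_kv_k$ has the sign of $\sin\theta_P(1)$. Table~\ref{tab1} lists its first sixteen terms in four cases.

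\TABLE{
\begin{tabular}{crrrr}\hline\hline
$k$ & $(+,\,2.91)$ & $(+,\,5.6)$ & $(-,\,5.6)$ & $(-,\,5.7)$\\ \hline
0 & $1.45500$ & $2.80000$ & $2.80000$ & $2.85000$\\
1 & $-2.62676$ & $-8.91733$ & $-5.71733$ & $-6.11638$\\
2 & $1.33022$ & $11.09099$ & $3.25099$ & $3.77328$\\
3 & $0.34458$ & $-6.18157$ & $1.19430$ & $0.99290$\\
4 & $-0.80644$ & $0.20093$ & $-2.52311$ & $-2.65174$\\
5 & $0.33102$ & $1.93985$ & $1.17662$ & $1.34310$\\
6 & $0.02329$ & $-1.20136$ & $0.05044$ & $-0.00873$\\
7 & $-0.08375$ & $0.20542$ & $-0.29633$ & $-0.30603$\\
8 & $0.02960$ & $0.12507$ & $0.12525$ & $0.14170$\\
9 & $0.00052$ & $-0.08680$ & $-0.00410$ & $-0.00955$\\
10 & $-0.00438$ & $0.01740$ & $-0.01632$ & $-0.01657$\\
11 & $0.00138$ & $0.00418$ & $0.00646$ & $0.00727$\\
12 & $-0.00001$ & $-0.00338$ & $-0.00040$ & $-0.00065$\\
13 & $-0.00014$ & $0.00070$ & $-0.00052$ & $-0.00052$\\
14 & $0.00004$ & $0.00008$ & $0.00020$ & $0.00022$\\
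15 & $0.00000$ & $-0.00008$ & $-0.00001$ & $-0.00002$\\ \hline
sum & $-0.0058$ & $-0.0059$ & $+0.0461$ & $-0.0017$\\ \hline\hline
\end{tabular}
\caption{The coefficients $v_k$ of eq.~(\ref{rec}) for $s=4.8$ and four pairs $(P,p)$, accurate to $10^{-5}$.\label{tab1}}
}

For $k\ge16$ and $p+s\le10.5$, eq.~(\ref{rec}) gives
\begin{equation}
|v_k|\le\frac{(p+s)^2}{4(k-1)(k+2)}\max_{1\le i\le3}|v_{k-i}|\le0.103\max_{1\le i\le3}|v_{k-i}| .
\end{equation}
The terms with $k=13,14,15$ are all below $8\times10^{-4}$ in modulus. The omitted tail is therefore smaller than $3\times10^{-4}$ and cannot change any of the four signs.

To identify the levels, note that eq.~(\ref{ground}) gives $M_0^+\le3.2$. Since $\nu_*>3/2$, eq.~(\ref{bessel}) gives $M_1^+>j_{3/2,1}>4.4$ and $M_2^\pm>j_{3/2,2}>7.7$. The four signs, together with eq.~(\ref{main}), then imply
\begin{equation}
2.91<M_0^+z_m\le3.2,\qquad5.2<M_1^+z_m<5.6<M_1^-z_m<5.7 .
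\label{example}
\end{equation}
The constant $5.2$ in eq.~(\ref{main}) therefore cannot be raised to $5.6$. Table~\ref{tab2} shows the masses for $z_m^{-1}=286$ MeV. All errors are below $11.5\,\%$, and the Roper lies below its odd partner. The smallest achievable value of $\epsilon$ thus lies between $7.5\,\%$ and $11.5\,\%$, whether or not the observed ordering is imposed.

\TABLE{
\begin{tabular}{lccccccc}\hline\hline
 & $\Delta$ & $z_m^{-1}$ & $\rho$ & $N$ & $N^+$ & $N^-$ & $\epsilon$\\ \hline
Reference masses & & & 775 & 939 & 1440 & 1535 & \\
Ref.~\cite{HIY} & $9/2$ & 330 & 794 & 940 & 2140 & 2240 & $49\,\%$\\
Ref.~\cite{KKY} & $2$ & 285 & 685 & 930 & 1826 & 1856 & $27\,\%$\\
Eq.~(\ref{example}) & $7/2$ & 286 & 688 & 832--916 & 1487--1602 & 1601--1631 & $<11.5\,\%$\\ \hline\hline
\end{tabular}
\caption{Fits with a common cutoff, in MeV. The ranges in the last row are the proved enclosures of eq.~(\ref{example}).\label{tab2}}
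}

The level assignment of ref.~\cite{KKY} differs from ours. There the nucleon is identified with the first zero of a Bessel function, which is our $n=1$ level. Equation~(\ref{ground}) shows that a lighter state is always present, for either sign of $g$. For the best fit of that work, with $m_5=0$, $|g|=9.6$ and $\sigma=(227~\mathrm{MeV})^3$, this state lies below $231$ MeV. The fit also has $g<0$. If the lightest state is taken to be even, all its doublets are inverted, as eq.~(\ref{resA}) requires. Equation~(\ref{example}) omits no level.

The ordering results also account for other findings. For $\nu=3$ the right-hand side of the condition in eq.~(\ref{resB}) is $4.03$ at $n=1$. The common-cutoff parameters of ref.~\cite{HIY} give at most $3.91$ on the left, so the ordering seen there holds for the whole tower. In the strongly coupled fit of ref.~\cite{WangMa}, the odd state at $1.29$ GeV lies below the even one at $1.45$ GeV, in line with eq.~(\ref{resD}).

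The soft-wall model of ref.~\cite{ZhangSW} has $\phi=g(A+Bz^2)/\sqrt{1+C^2z^2}$ with $2B>AC^2$. Then
\begin{equation}
z^2\phi'=g\,(2B-AC^2+BC^2z^2)\,\frac{z^3}{(1+C^2z^2)^{3/2}}
\end{equation}
is positive and increasing, so eq.~(\ref{resC}) applies. The first excited level of that model, which is compared there with $N(1440)$, therefore has odd parity. The soft-wall model of ref.~\cite{FLW} does obtain the observed order. It lies outside our hypotheses, since its Yukawa profile is not monotone and its 5D mass depends on $z$.

\section{Summary}

We have analysed the two-spinor model of holographic nucleons at arbitrary mass coupling. The phase equation counts all levels and shows that no upper limit on the coupling is needed. For $\Delta\le5/2$ the parity doublets are always inverted. For $\Delta>5/2$ they have the observed order under the explicit condition~(\ref{resB}), and in the chiral limit each of them is inverted at strong coupling. They are also inverted for any soft wall that satisfies eqs.~(\ref{class}) and (\ref{soft}).

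We have also shown that the IR scale problem is not an artefact of the first-order approximation. In the chiral limit, the physical $\rho$ and nucleon masses force the Roper above $1675$ MeV for every coupling and anomalous dimension. The best common-cutoff fit to the four lowest masses has an error between $7.5\,\%$ and $11.5\,\%$, and we have given parameters that meet the upper figure with the observed parity order.

We have not determined the exact optimum within this range, nor shown that each doublet crosses only once. Our fit concerns the four lowest masses only. The higher nucleons remain too heavy, and we have not recomputed the meson-nucleon couplings. Reducing the error below $7.5\,\%$ in the chiral limit requires a change in the model itself, for instance in the Yukawa profile, the metric or the boundary conditions.

\end{document}
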